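\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,geometry,hyperref}

\newcommand{\bra}[1]{\langle #1 \rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\def\B{\mathbf{B}}
\def\E{\mathbf{E}}
\def\H{\mathbf{H}}
\def\D{\mathbf{D}}
\def\J{\mathbf{J}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\allowdisplaybreaks

\title[Global Strichartz estimates for the Maxwell system]{A short proof of global Strichartz estimates for the isotropic Maxwell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the global Strichartz estimates of D'Ancona and Schnaubelt for the Maxwell system with scalar permittivity and permeability. The underlying smoothing estimate is obtained in the time domain from one multiplier identity and one div--curl inequality, without resolvents, compactness arguments or an analysis of resonances. The proof needs less decay of the coefficients, and it works under the Herglotz non-trapping condition.
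\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We study electromagnetic waves in an isotropic medium filling $\R^3$. They are governed by the \emph{Maxwell equations}
\begin{equation}\label{eq:maxw}
  \D_t=\nabla\times\H-\J,\qquad \B_t=-\nabla\times\E,\qquad
  \nabla\cdot\D=\nabla\cdot\B=0,
\end{equation}
with the material laws $\D=\epsilon(x)\E$ and $\B=\mu(x)\H$. The coefficients $\epsilon$ and $\mu$ are positive scalars, and the current $\J(t,x)$ is divergence free. A subscript $0$ marks the value of a field at $t=0$. Differentiating in time, one obtains the second-order problems
\begin{align}
  \E_{tt}+\tfrac1\epsilon\nabla\times\tfrac1\mu\nabla\times\E&=-\tfrac1\epsilon\J_t,
  &\E_t(0)&=\tfrac1\epsilon\bigl(\nabla\times\H_0-\J(0)\bigr),\label{eq:waveE}\\
  \H_{tt}+\tfrac1\mu\nabla\times\tfrac1\epsilon\nabla\times\H&=\tfrac1\mu\nabla\times\tfrac1\epsilon\J,
  &\H_t(0)&=-\tfrac1\mu\nabla\times\E_0.\label{eq:waveH}
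\end{align}
Multiplication by $\epsilon$ and $\mu$ turns them into the corresponding problems for $\D$ and $\B$.

If $\epsilon=\mu=1$, the fields solve free wave equations. They therefore obey Strichartz estimates \cite{GV,KT} for all \emph{wave admissible} couples $(p,q)$, that is, for
\[
  \tfrac1p+\tfrac1q=\tfrac12,\qquad 2\le q<\infty .
\]
For variable coefficients, local-in-time estimates can be found in \cite{DuS,Sch,SS}. Stationary estimates are proved in \cite{CoM}, in \cite{CMS} by Morawetz multipliers, and in \cite{OSWZ} for non-trapping obstacles. Global-in-time Strichartz estimates for \eqref{eq:maxw} were established by D'Ancona and Schnaubelt \cite[Theorem~1.1]{DS}, and we are not aware of another proof of their result.

Our purpose is to give a much shorter proof, which yields the following version of the theorem. We write $\bra{x}=(1+|x|^2)^{1/2}$, $D_{t,x}=(\partial_t,\nabla)$, and $L^pX=L^p(\R;X)$. The space $\dot H^\sigma_q$ is the completion of $C_c^\infty(\R^3)$ in the norm $\||D|^\sigma f\|_{L^q}$. Data and currents are taken in these spaces, so that nonzero constants are excluded.

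\begin{theorem}\label{the:main}
Let $\epsilon,\mu\in C^2(\R^3;\R)$ and $a=\epsilon\mu$. Suppose that, for some $\delta\in(0,1]$,
\begin{enumerate}
\item $\inf a>0$ \ and \ $2a+x\cdot\nabla a>0$ on $\R^3$,
\item $|\epsilon-1|+|\mu-1|\lesssim\bra{x}^{-1}$, \ $|\nabla\epsilon|+|\nabla\mu|\lesssim\bra{x}^{-1-\delta}$, \ and \ $|D^2\epsilon|+|D^2\mu|\lesssim\bra{x}^{-2-\delta}$.
\end{enumerate}
Let $\D_0=\epsilon\E_0$, $\B_0=\mu\H_0$ and $\J$ be divergence free, and let $(p,q)$ and $(\tilde p,\tilde q)$ be wave admissible. Then the solutions of \eqref{eq:waveE} and \eqref{eq:waveH} satisfy
\begin{align}
  \||D|^{-\frac2p}D_{t,x}\E\|_{L^pL^q}&\lesssim
  \|\nabla\D_0\|_{L^2}+\|\nabla\B_0\|_{L^2}+\|\J(0)\|_{L^2}
  +\||D|^{\frac2{\tilde p}}\J_t\|_{L^{\tilde p'}L^{\tilde q'}},\label{eq:mainE}\\
  \||D|^{-\frac2p}D_{t,x}\H\|_{L^pL^q}&\lesssim
  \|\nabla\D_0\|_{L^2}+\|\nabla\B_0\|_{L^2}
  +\||D|^{\frac2{\tilde p}}\nabla\J\|_{L^{\tilde p'}L^{\tilde q'}}.\label{eq:mainH}
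\end{align}
The same bounds hold with $\D=\epsilon\E$ in place of $\E$ and $\B=\mu\H$ in place of $\H$.
\end{theorem}

Let us compare this with \cite{DS}. The conclusions are the same. In place of (2), that paper assumes the faster decay rates $2+\delta$, $\frac32+\delta$ and $\frac52+\delta$, with $\delta\in(0,\frac12)$. The second condition in (1) is the classical Herglotz condition, which says that $r^2a$ has a positive radial derivative. The non-trapping condition used in the proofs of \cite{DS}, see (4.2) there, implies $|x|a'_-\le a/4$ for $a'_-=\max\{-\partial_ra,0\}$. It is thus stronger than (1).

One point needs care. In the statement of \cite[Theorem~1.1]{DS} the non-trapping condition is printed as
\begin{equation}\label{eq:printed}
  a'_-\le\tfrac14(1-2^{-\delta})^{-1}\,a\,\bra{x}^{-1-\delta}.
\end{equation}
The exponent $-1$ on the bracket is evidently a misprint for $+1$, and the corrected inequality implies (1). Even as printed, \eqref{eq:printed} implies (1) if $\delta$ exceeds a number $\delta_*\approx0.15$. For $\delta\le\delta_*$ it permits trapped rays, and we show in Appendix~\ref{sec:app} that the estimates can then fail. So Theorem~\ref{the:main} contains the intended statement, and also the printed one for every $\delta$ for which it is true.

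As in \cite{DS}, and following a scheme that goes back to \cite{SmS,Burq}, we derive the Strichartz estimates from a smoothing (local energy) estimate. This estimate is the main difficulty, because the second-order equations contain large first-order terms without a sign. In \cite{DS} it is deduced from a uniform resolvent bound. That bound requires Fredholm theory, radiation estimates, the exclusion of eigenvalues and of resonances (using \cite{KoT}), and the gluing of a Morawetz estimate to a Carleman estimate. Weighted Riesz-type inequalities are needed afterwards.

We use none of these steps. The Maxwell operator $A$ is skew-adjoint, and an elementary div--curl inequality shows that the conserved quantity $\|Au\|$ is equivalent to $\|\nabla u\|_{L^2}$ (Section~\ref{sec:op}). We can therefore apply a bounded multiplier on a time interval $[-T,T]$ and bound the boundary terms by the data. This gives one inequality, which depends on a large radius and on a Carleman phase (Section~\ref{sec:mora}). We use it twice in Section~\ref{sec:smoo}. With zero phase, it bounds a local norm of $u$ by the same norm of $u_t$. With a slowly varying phase, it bounds a local norm of $u_t$ by an \emph{arbitrarily small} multiple of the same norm of $u$. The first bound can be iterated for data below some frequency, and the second one for data above any given frequency. Together they give the smoothing estimate.

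The proof of Theorem~\ref{the:main} is completed in Section~\ref{sec:stri}. Apart from textbook facts, it relies on two results which are also used in \cite{DS}. They are the Strichartz estimate of Metcalfe and Tataru \cite{MT} for \emph{small} perturbations of the \emph{scalar} wave equation, and the Christ--Kiselev lemma \cite{CK}.

Several of the ingredients are known. The radial multiplier is due to Morawetz \cite{Mor}. Its combination with a Carleman phase in polar coordinates is a time dependent form of the computation in \cite{CV,RT,Dat}, which also appears in \cite[Section~3.2]{DS}. The use of one global estimate whose phase is constant near infinity follows Datchev \cite{Dat}. Working on finite time intervals with the energy at both ends, and treating frequency ranges separately, is the approach of Metcalfe, Sterbenz and Tataru \cite{MST} to scalar equations. For low frequencies see also \cite{VW}. What we add is a family of weights that serves for all frequencies, the way the div--curl structure replaces a non-resonance condition, and the iteration that closes the estimates.

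\section{The Maxwell operator}\label{sec:op}

In Sections~\ref{sec:op}--\ref{sec:stri} we assume (1) and (2). Then $\epsilon$ and $\mu$ never vanish and tend to $1$, so they lie between two positive constants. We write $\|\cdot\|$ for the norm of $L^2(\R^3)$ and $B_R$ for the ball $\{|x|<R\}$. We fix a radial function $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$.

\begin{lemma}\label{lem:divcurl}
Let $m\in\{\epsilon,\mu\}$. Every $f\in H^1(\R^3;\mathbb C^3)$ satisfies
\[
  \|\nabla f\|\lesssim\|\nabla\times f\|+\|\nabla\cdot(mf)\|.
\]
\end{lemma}

\begin{proof}
Let $Q=\nabla\Delta^{-1}\nabla\cdot$ be the orthogonal projection onto gradient fields, and put $g=(I-Q)f+Q(mf)\in H^1$. By Plancherel's theorem,
\[
  \|\nabla g\|^2=\|\nabla\times g\|^2+\|\nabla\cdot g\|^2=\|\nabla\times f\|^2+\|\nabla\cdot(mf)\|^2 .
\]
The field $k=f-g=Q(f-mf)$ is orthogonal to $(I-Q)(mf-f)=mf-g=mk+(m-1)g$. Hence $\int m|k|^2dx\le\|(m-1)g\|\,\|k\|$, and Hardy's inequality gives $\|k\|\lesssim\|(m-1)g\|\lesssim\|\nabla g\|$. Since $m\nabla\cdot f=\nabla\cdot(mf)-\nabla m\cdot(g+k)$, a second use of Hardy's inequality yields $\|\nabla\cdot f\|\lesssim\|\nabla g\|$. Finally, $\|\nabla f\|^2=\|\nabla\times f\|^2+\|\nabla\cdot f\|^2$.
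\end{proof}

For $u=(\E,\H)$ we set
\[
  Mu=(\epsilon\E,\mu\H),\qquad
  Au=\bigl(\tfrac1\epsilon\nabla\times\H,\,-\tfrac1\mu\nabla\times\E\bigr).
\]
Since the curl is selfadjoint, $A$ is skew-adjoint on $L^2(\R^3;\mathbb C^6)$ for the scalar product $\int Mu\cdot\overline{\tilde u}\,dx$. It annihilates pairs of gradients. It thus restricts to a skew-adjoint operator on their orthogonal complement
\[
  \cH=\{(\E,\H)\in L^2:\ \nabla\cdot(\epsilon\E)=\nabla\cdot(\mu\H)=0\}.
\]
Elements of $\cH$ have their divergence in $L^2$, so the domain of the restriction is $\cH\cap H^1$. Lemma~\ref{lem:divcurl} shows that
\begin{equation}\label{eq:equiv}
  \|Au\|_\cH\eqsim\|\nabla u\|\qquad\text{for }u\in\cH\cap H^1.
\end{equation}
In particular, $A$ is injective. Let $\cH_0$ consist of all $f\in\cH$ whose spectral measure with respect to $iA$ has compact support in $\R\setminus\{0\}$. This subspace is dense in $\cH$, and $A$ maps it bijectively onto itself.

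Take $f\in\cH_0$ and $u=(\E,\H)=e^{tA}f\in C^\infty(\R;H^1)$. Unitarity, \eqref{eq:equiv} and Hardy's inequality give
\begin{equation}\label{eq:energy}
  \|D_{t,x}u(t)\|+\||x|^{-1}u(t)\|\lesssim\|Af\|_\cH\qquad\text{for all }t\in\R.
\end{equation}
We take the curl of $\nabla\times\E=-\mu\H_t$ and insert $\nabla\cdot\E=-\E\cdot\nabla\log\epsilon$. The result is
\[
  a\E_{tt}-\Delta\E=\nabla\log\mu\times(\nabla\times\E)+\nabla(\E\cdot\nabla\log\epsilon),
\]
and $\H$ solves the same equation with $\epsilon$ and $\mu$ exchanged. Consequently $u\in C^\infty(\R;H^2)$ and
\begin{equation}\label{eq:lot}
  |au_{tt}-\Delta u|\lesssim\bra{x}^{-1-\delta}\bigl(|\nabla u|+\bra{x}^{-1}|u|\bigr).
\end{equation}

\section{A Morawetz--Carleman estimate}\label{sec:mora}

We use polar coordinates $x=r\omega$ and denote $\partial_r$ by a prime. The gradient and the Laplacian on the unit sphere are $\nabla_S$ and $\Delta_S$. The positive function $2a+ra'$ tends to $2$ at infinity, so we can fix $\beta\in(1,2)$ with $\inf(\beta a+ra')>0$. We put $\eta=\delta/2$ and define, for $R\ge1$, the weight
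\[
  w(r)=r^\beta\bigl(1+(r/R)^\eta\bigr)^{-\beta/\eta}\le\min\{r^\beta,R^\beta\}.
\]

\begin{lemma}\label{lem:weight}
There is $R_0\ge1$ such that, for $R\ge R_0$ and with constants independent of $R$,
\begin{gather}
  (wa)'\gtrsim w',\qquad 2w/r-w'\gtrsim w',\qquad -(w'/r)'\gtrsim w'/r^2,\label{eq:w1}\\
  w\le2\bra{r}^{1+\eta}w',\qquad\text{and}\qquad
  w\le2rw',\quad w'\eqsim r^{\beta-1}\quad\text{if }r\le R.\label{eq:w2}
\end{gather}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:wprime}
  w'=\beta r^{\beta-1}\bigl(1+(r/R)^\eta\bigr)^{-1-\beta/\eta},\qquad
  \beta w/w'=r\bigl(1+(r/R)^\eta\bigr).
\end{equation}
These formulas give \eqref{eq:w2} and $2w/r-w'\ge(2/\beta-1)w'$. As $w'/r$ is the product of $r^{\beta-2}$ and a positive decreasing function, we get $-(w'/r)'\ge(2-\beta)w'/r^2$. Lastly,
\[
  \beta(wa)'/w'=\beta a+ra'+R^{-\eta}r^{1+\eta}a',
\]
and $r^{1+\eta}a'$ is bounded by (2). So the first inequality in \eqref{eq:w1} holds for large $R$.
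\end{proof}

Let $R\ge R_0$ and $\theta\ge0$. We consider Lipschitz functions $h$ on $[0,\infty)$ with
\begin{equation}\label{eq:h}
  h\ge0,\qquad r|h'|\le\theta,\qquad h=0\ \text{ for }r\ge R,
\end{equation}
and the bounded phase $\varphi(r)=\int_0^rh(s)\,ds$. Given $f\in\cH_0$ and $u=e^{tA}f$, we set
\[
  v=re^{\varphi}u,\qquad
  \Lambda=|v_t|^2+|v'|^2+r^{-2}|\nabla_Sv|^2+(r^{-2}+h^2)|v|^2 .
\]
Because $re^\varphi u'=v'-(h+\frac1r)v$, we have
\begin{equation}\label{eq:Lambda}
  r^2e^{2\varphi}\bigl(|D_{t,x}u|^2+r^{-2}|u|^2\bigr)\lesssim\Lambda
\end{equation}
with an absolute constant. For $T>0$, the sign $\iint$ denotes integration over $(-T,T)\times(0,\infty)\times\mathbb S^2$ with respect to $dt\,dr\,d\omega$. All such integrals below are finite.

\begin{proposition}\label{pro:mora}
There are constants $C_0,K\ge1$, depending only on $\epsilon$ and $\mu$, such that
\begin{equation}\label{eq:mora}
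  \iint\bigl(w'\Lambda+wh|v'|^2\bigr)\le
  C_0\theta^2\iint w'|v|^2+C_0\iint_{r\le K}w|v'|^2+C(R,h)\|Af\|_\cH^2
\end{equation}
for all $R\ge R_0$, all $h$ as in \eqref{eq:h}, all $f\in\cH_0$ and all $T>0$.
\end{proposition}

\begin{proof}
The constants $c$ and $C$ in this proof do not depend on $R$, $\theta$, $h$, $f$ or $T$.

1) With $g=re^\varphi(au_{tt}-\Delta u)$, the function $v$ solves
\[
  av_{tt}-v''+2hv'-h^2v-r^{-2}\Delta_Sv=g-h'v .
\]
We multiply by $2w\overline{v'}$, take the real part and integrate by parts. This gives
\begin{equation}\label{eq:identity}
\begin{split}
  &\iint\Bigl[(wa)'|v_t|^2+(w'+4wh)|v'|^2
  +\Bigl(\frac{2w}r-w'\Bigr)\frac{|\nabla_Sv|^2}{r^2}+w'h^2|v|^2\Bigr]\\
  &\qquad=2\Re\iint w\,g\cdot\overline{v'}
  -2\Re\iint wh'\,v\cdot\overline{(v'+hv)}
  -2\Re\Bigl[\int wa\,v_t\cdot\overline{v'}\,dr\,d\omega\Bigr]_{t=-T}^{t=T}.
\end{split}
\end{equation}
To justify the computation, first let $u$ be any smooth function with compact support in $x$. Then $v=O(r)$ and $w=O(r^\beta)$, so no terms arise at $r=0$. Every term in \eqref{eq:identity} is continuous in the norm of $C^2([-T,T];H^2)$, by Hardy's inequality. The identity thus extends to our $u$.

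2) The third inequality in \eqref{eq:w1} implies
\[
  \iint w'r^{-2}|v|^2\le-C\iint(w'/r)'|v|^2=2C\,\Re\iint w'r^{-1}v\cdot\overline{v'} .
\]
Hence $\iint w'r^{-2}|v|^2\le4C^2\iint w'|v'|^2$. Using also the other two inequalities in \eqref{eq:w1}, we see that the left-hand side of \eqref{eq:identity} is at least
\[
  4c\iint w'\Lambda+4\iint wh|v'|^2\qquad\text{for some }c\in(0,1).
\]

3) We turn to the right-hand side. Since $w$, $\varphi$ and $rh$ are bounded, \eqref{eq:energy} controls the last term by $C(R,h)\|Af\|_\cH^2$. From \eqref{eq:w2} and \eqref{eq:h} we get $w|h'|\le2\theta w'$. The integrand of the middle term is therefore bounded by
\[
  8\theta w'|v|\Lambda^{1/2}\le cw'\Lambda+C\theta^2w'|v|^2 .
\]
For the first term, \eqref{eq:lot} and \eqref{eq:Lambda} give
\[
  2w|g||v'|\le C\bra{r}^{-1-\delta}w\,\Lambda^{1/2}|v'| .
\]
By \eqref{eq:w2} this is at most $C\bra{r}^{-\eta}w'\Lambda$. We fix $K$, independently of $R$, so that it is at most $cw'\Lambda$ for $r\ge K$. For $r\le K$ we have $w\le2\bra{K}^{1+\eta}w'$, and so
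\[
  2w|g||v'|\le cw'\Lambda+C\frac{w^2}{w'}|v'|^2\le cw'\Lambda+Cw|v'|^2 .
\]
Absorbing the multiples of $\iint w'\Lambda$ into the lower bound from step 2), we arrive at \eqref{eq:mora}.
\end{proof}

\section{Smoothing estimates}\label{sec:smoo}

For $f\in\cH_0$ and $u=e^{tA}f$ we define the seminorm
\[
  N_{R,T}(f)^2=\int_{-T}^T\int_{\R^3}w'\bigl(|D_{t,x}u|^2+r^{-2}|u|^2\bigr)\,dx\,dt .
\]
Estimates \eqref{eq:Lambda} and \eqref{eq:energy} imply
\begin{equation}\label{eq:N}
  N_{R,T}(f)^2\lesssim\iint w'\Lambda,\qquad N_{R,T}(f)\le C(R,T)\|Af\|_\cH .
\end{equation}
Our task is to make the second bound uniform in $T$. For $\lambda>0$, let $\cH_{\le\lambda}$ and $\cH_{\ge\lambda}$ consist of those $f\in\cH_0$ whose spectral measure is supported in $\{|\xi|\le\lambda\}$ and in $\{|\xi|\ge\lambda\}$, respectively. On both subspaces we use the following observation.

\begin{lemma}\label{lem:iter}
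Let $n$ be a bounded seminorm on a normed space $X$, and let $S:X\to X$ be linear with norm at most $\frac12$. If $n(f)\le n(Sf)+C\|f\|_X$ for all $f\in X$, then $n(f)\le2C\|f\|_X$.
\end{lemma}

\begin{proof}
Iteration gives $n(f)\le n(S^kf)+2C\|f\|_X$, and $n(S^kf)\to0$ as $k\to\infty$.
\end{proof}

\subsection{Low frequencies}

Here we take $h=0$ and remove the local term in \eqref{eq:mora} by means of the div--curl inequality.

\begin{proposition}\label{pro:low}
There are $\lambda>0$ and $R\ge R_0$ such that $N_{R,T}(f)\lesssim\|Af\|_\cH$ for all $f\in\cH_{\le\lambda}$, uniformly in $T$.
\end{proposition}

\begin{proof}
Let $h=0$, $\theta=0$, $R\ge\max\{R_0,2K\}$ and $\chi=\zeta(x/R)$. On $B_K$ we have $\chi=1$, $w\le K^\beta$ and $v'=r(u'+u/r)$. So \eqref{eq:N}, \eqref{eq:mora} and Hardy's inequality yield
\[
  N_{R,T}(f)^2\le C\int_{-T}^T\|\nabla(\chi u)\|^2dt+C(R)\|Af\|^2_\cH ,
\]
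where $C$ is independent of $R$. We apply Lemma~\ref{lem:divcurl} to $\chi\E$ and $\chi\H$, recalling that $\epsilon\E$ and $\mu\H$ are divergence free. Since $w'r^{-2}\gtrsim R^{\beta-3}$ on $B_R$ by \eqref{eq:w2}, we find
\[
  \|\nabla(\chi u)\|^2\lesssim\int_{B_R}\bigl(|Au|^2+R^{-2}|u|^2\bigr)dx
  \lesssim R^{3-\beta}\int_{\R^3} w'r^{-2}\bigl(|Au|^2+R^{-2}|u|^2\bigr)dx .
\]
As $Au=e^{tA}Af$, it follows that
\[
  N_{R,T}(f)^2\le CR^{3-\beta}N_{R,T}(Af)^2+CR^{1-\beta}N_{R,T}(f)^2+C(R)\|Af\|_\cH^2 .
\]
Since $\beta>1$, we can fix $R$ so large that the middle term is absorbed. Thus
\[
  N_{R,T}(f)\le C_1N_{R,T}(Af)+C_1\|Af\|_\cH\qquad\text{for all }f\in\cH_0,
\]
with $C_1$ independent of $T$. Now let $\lambda=1/(2C_1)$ and apply Lemma~\ref{lem:iter} with $S=C_1A$ to the space $\cH_{\le\lambda}$, normed by $\|Af\|_\cH$. The seminorm $N_{R,T}$ is bounded by \eqref{eq:N}.
\end{proof}

\subsection{High frequencies}

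This time the local term is absorbed by the phase. We need $h$ to be large on $[0,K]$ and to vanish for large $r$, with $r|h'|$ small. This is possible because $\int^\infty dr/r$ diverges.

\begin{proposition}\label{pro:high}
For every $\lambda>0$ there is $R\ge R_0$ such that $N_{R,T}(f)\lesssim_\lambda\|Af\|_\cH$ for all $f\in\cH_{\ge\lambda}$, uniformly in $T$.
\end{proposition}

\begin{proof}
We choose
\[
  \theta=\frac{\lambda}{2\sqrt{C_0}},\qquad R=\max\{R_0,Ke^{C_0/\theta}\},\qquad
  h(r)=\min\{C_0,\theta\log_+(R/r)\}.
\]
Then \eqref{eq:h} holds and $h=C_0$ on $[0,K]$. Hence $\iint wh|v'|^2$ dominates the local term in \eqref{eq:mora}. Writing $n(f)^2=\iint w'|v|^2$, we obtain
\begin{equation}\label{eq:high}
  \iint w'\Lambda\le\frac{\lambda^2}4\,n(f)^2+C_2^2\|Af\|_\cH^2\qquad\text{for all }f\in\cH_0,
\end{equation}
with $C_2$ independent of $T$. The left-hand side is at least $\iint w'|v_t|^2=n(Af)^2$. Replacing $f$ by $A^{-1}f$, we infer
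\[
  n(f)\le n\bigl(\tfrac\lambda2A^{-1}f\bigr)+C_2\|f\|_\cH .
\]
On $\cH_{\ge\lambda}$ with the norm of $\cH$, the operator $S=\frac\lambda2A^{-1}$ has norm at most $\frac12$, and $n$ is bounded because $T<\infty$. Lemma~\ref{lem:iter} gives $n(f)\le2C_2\|f\|_\cH\le2C_2\lambda^{-1}\|Af\|_\cH$. We insert this in \eqref{eq:high} and use \eqref{eq:N}.
\end{proof}

\subsection{The complete estimate}

\begin{proposition}\label{pro:smoo}
For $f\in\cH_0$ and $u=e^{tA}f$ we have
\begin{equation}\label{eq:smoo}
  \|\bra{x}^{-\frac{1+\eta}2}D_{t,x}u\|_{L^2L^2}+\|\bra{x}^{-\frac{3+\eta}2}u\|_{L^2L^2}\lesssim\|Af\|_\cH .
\end{equation}
\end{proposition}

\begin{proof}
For each fixed $R$, the weight $w'$ is comparable to $W(x)=|x|^{\beta-1}\bra{x}^{-\beta-\eta}$ by \eqref{eq:wprime}. We split $f$ by a spectral projection at the frequency $\lambda$ from Proposition~\ref{pro:low}, and apply Propositions~\ref{pro:low} and \ref{pro:high} to the two parts. Letting $T\to\infty$, we get
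\[
  \int_\R\int_{\R^3}W(x)\bigl(|D_{t,x}u|^2+\bra{x}^{-2}|u|^2\bigr)dx\,dt\lesssim\|Af\|_\cH^2 .
\]
The weight $W$ vanishes at the origin. However, (2) and the inequality $\inf(\beta a+x\cdot\nabla a)>0$ persist if the origin is moved to a nearby point $x_0\ne0$. So the estimate also holds with $W(x-x_0)$. The claim follows since $W(x)+W(x-x_0)\gtrsim\bra{x}^{-1-\eta}$.
\end{proof}

\section{Strichartz estimates}\label{sec:stri}

For $m\in C^2(\R^3;\R)$ we put
\[
  [m]=\sum_{j\in\mathbb Z}\ \sup_{2^j\le|x|\le2^{j+1}}\bigl(|m-1|+|x||\nabla m|+|x|^2|D^2m|\bigr).
\]
The next result is the case $s=0$, without lower order terms, of \cite[Theorem~2]{MT} (Theorem~6 in the arXiv version), combined with inequality (16) of that paper.

\begin{theorem}[Metcalfe--Tataru]\label{the:MT}
There is $\varepsilon_0>0$ with the following property. If $[m]\le\varepsilon_0$, $(p,q)$ is wave admissible and $\sigma>0$, then the finite energy solutions of the scalar equation $mV_{tt}-\Delta V=G$ on $\R\times\R^3$ satisfy
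\[
  \|D_{t,x}V\|_{L^p\dot H^{-2/p}_q}\lesssim\|D_{t,x}V(0)\|+\|\bra{x}^{\frac12+\sigma}G\|_{L^2L^2}.
\]
\end{theorem}

The coefficient $a$ is close to a constant near every point and near infinity. A finite partition of unity in space therefore reduces the homogeneous estimate to this theorem.

\begin{proposition}\label{pro:hom}
For $f\in\cH_0$ and wave admissible $(p,q)$ we have
\[
  \|D_{t,x}e^{tA}f\|_{L^p\dot H^{-2/p}_q}\lesssim\|Af\|_\cH .
\]
\end{proposition}

\begin{proof}
For $\rho\ge1\ge\kappa>0$ and $y\in\R^3$, consider the functions
\[
  m_\infty=1+\bigl(1-\zeta(x/\rho)\bigr)(a-1),\qquad
  m_y=a(y)+\zeta\bigl((x-y)/\kappa\bigr)\bigl(a-a(y)\bigr).
\]
They agree with $a$ outside $B_\rho$ and on $y+B_{\kappa/2}$, respectively. Assumption (2) gives $[m_\infty]\lesssim\rho^{-\delta}$. Moreover, $|m_y-a(y)|\lesssim|x-y|$, $|\nabla m_y|\lesssim1$ and $|D^2m_y|\lesssim\kappa^{-1}$, and these quantities vanish for $|x-y|\ge\kappa$. Hence $[m_y(y+\cdot)/a(y)]\lesssim\kappa$. We fix a large $\rho$ and a small $\kappa$. Then Theorem~\ref{the:MT} applies to $m_\infty$, and also to each $m_y$ after a translation in $x$ and a rescaling of $t$.

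Finitely many balls $y+B_{\kappa/2}$ cover $\overline{B_\rho}$. So there is a finite smooth partition of unity $1=\sum_k\chi_k$ such that each $\nabla\chi_k$ has compact support, and $a$ agrees on $\operatorname{supp}\chi_k$ with one of the above functions, which we call $m_k$. For $u=e^{tA}f$ we have
\[
  (m_k\partial_t^2-\Delta)(\chi_ku)=\chi_k(au_{tt}-\Delta u)-2\nabla\chi_k\cdot\nabla u-(\Delta\chi_k)u=:G_k .
\]
By \eqref{eq:lot}, $|G_k|\lesssim\bra{x}^{-1-2\eta}(|\nabla u|+\bra{x}^{-1}|u|)$. Therefore \eqref{eq:smoo} and \eqref{eq:energy} give
\[
  \|\bra{x}^{\frac12+\eta}G_k\|_{L^2L^2}+\|D_{t,x}(\chi_ku)(0)\|\lesssim\|Af\|_\cH .
\]
We apply Theorem~\ref{the:MT} to each component of $\chi_ku$ and sum over $k$.
\end{proof}

We next treat the problem
\begin{equation}\label{eq:second}
  u_{tt}=A^2u+F,\qquad u(0)=u_0,\qquad u_t(0)=u_1 .
\end{equation}

\begin{proposition}\label{pro:inhom}
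Let $u_0\in\cH\cap H^1$, $u_1\in\cH$ and $F\in L^1_{\mathrm{loc}}(\R;\cH)$. For all wave admissible $(p,q)$ and $(\tilde p,\tilde q)$, the solution of \eqref{eq:second} satisfies
\[
  \|D_{t,x}u\|_{L^p\dot H^{-2/p}_q}\lesssim\|\nabla u_0\|+\|u_1\|+\|MF\|_{L^{\tilde p'}\dot H^{2/\tilde p}_{\tilde q'}} .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:equiv}, the map $\Gamma f=(f,\nabla A^{-1}f)$ extends from $\cH_0$ to a bounded operator $\cH\to L^2$. For $f\in\cH_0$ we have $\Gamma e^{tA}f=D_{t,x}e^{tA}A^{-1}f$. Proposition~\ref{pro:hom}, density and the substitution $t\to-t$ thus imply
\begin{equation}\label{eq:Gamma}
  \|\Gamma e^{\pm tA}f\|_{L^p\dot H^{-2/p}_q}\lesssim\|f\|_\cH\qquad\text{for all }f\in\cH .
\end{equation}
The solution of \eqref{eq:second} is
\[
  u(t)=\cosh(tA)u_0+A^{-1}\sinh(tA)u_1+\int_0^tA^{-1}\sinh((t-s)A)F(s)\,ds .
\]
So the components of $D_{t,x}u$ are linear combinations of those of
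\[
  \Gamma e^{\pm tA}Au_0,\qquad\Gamma e^{\pm tA}u_1,\qquad\int_0^t\Gamma e^{\pm(t-s)A}F(s)\,ds .
\]
The first two expressions are bounded by \eqref{eq:Gamma}. For the third we may assume that $F$ has compact support in time. The first component of \eqref{eq:Gamma}, with the couple $(\tilde p,\tilde q)$, gives
\[
  \Bigl|\Bigl(\int_\R e^{\mp sA}F(s)\,ds,\,f\Bigr)_\cH\Bigr|
  =\Bigl|\int_\R\int_{\R^3}MF\cdot\overline{e^{\pm sA}f}\,dx\,ds\Bigr|
  \lesssim\|MF\|_{L^{\tilde p'}\dot H^{2/\tilde p}_{\tilde q'}}\|f\|_\cH .
\]
This bounds $\int_\R e^{\mp sA}F(s)\,ds$ in $\cH$. Applying \eqref{eq:Gamma} to this vector, we obtain
\[
  \Bigl\|\int_\R\Gamma e^{\pm(t-s)A}F(s)\,ds\Bigr\|_{L^p\dot H^{-2/p}_q}
  \lesssim\|MF\|_{L^{\tilde p'}\dot H^{2/\tilde p}_{\tilde q'}} .
\]
By the Christ--Kiselev lemma \cite{CK}, such an $L^{\tilde p'}\to L^p$ bound remains valid with $\int_0^t$ in place of $\int_\R$, provided $\tilde p'<p$. In our case $\tilde p'<2<p$.
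\end{proof}

To pass from one field to another we need a standard multiplier bound, as in \cite[Lemma~6.1]{DS}.

\begin{lemma}\label{lem:mult}
Let $m\in\{\epsilon^{\pm1},\mu^{\pm1}\}$, $1<q<\infty$, $0\le\sigma<2$ and $\sigma q<3$. Then multiplication by $m$ is bounded on $\dot H^\sigma_q$ and on its dual $\dot H^{-\sigma}_{q'}$.
\end{lemma}

\begin{proof}
Multiplication by $m$ is bounded on $L^{q_0}$ for $1<q_0<\infty$. It is also bounded on $\dot H^2_{q_1}$ for $1<q_1<\frac32$. Indeed, $\nabla m\in L^3$ and $\Delta m\in L^{3/2}$ by (2), so H\"older's and Sobolev's inequalities control each term of $\Delta(mf)=m\Delta f+2\nabla m\cdot\nabla f+f\Delta m$ in $L^{q_1}$. The numbers $(1-\frac\sigma2)\frac1{q_0}+\frac\sigma2\frac1{q_1}$ fill the interval $(\frac\sigma3,1)$. Complex interpolation and duality finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:main}]
First suppose that $\D_0$, $\B_0$ and $\J(t)$ have their spatial Fourier transforms supported in a fixed compact subset of $\R^3\setminus\{0\}$. If the right-hand side of \eqref{eq:mainE} or \eqref{eq:mainH} is finite, Bernstein's inequality shows that the corresponding data and forcing term below are admissible in Proposition~\ref{pro:inhom}.

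Problem \eqref{eq:waveE} is \eqref{eq:second} for $u=(\E,0)$ and $MF=(-\J_t,0)$. Problem \eqref{eq:waveH} is \eqref{eq:second} for $u=(0,\H)$ and $MF=(0,\nabla\times\frac1\epsilon\J)$. Lemma~\ref{lem:mult} yields
\begin{gather*}
  \|\nabla\E_0\|+\|\nabla\H_0\|+\|\H_t(0)\|\lesssim\|\nabla\D_0\|+\|\nabla\B_0\|,\qquad
  \|\E_t(0)\|\lesssim\|\nabla\B_0\|+\|\J(0)\|,\\
  \|\nabla\times\tfrac1\epsilon\J\|_{\dot H^{2/\tilde p}_{\tilde q'}}
  \lesssim\|\J\|_{\dot H^{1+2/\tilde p}_{\tilde q'}}\eqsim\|\nabla\J\|_{\dot H^{2/\tilde p}_{\tilde q'}},
\end{gather*}
where we used $(1+\frac2{\tilde p})\tilde q'=2$. Proposition~\ref{pro:inhom} now gives \eqref{eq:mainE} and \eqref{eq:mainH}. The left-hand sides measure a field in $\dot H^{1-2/p}_q$ and its time derivative in $\dot H^{-2/p}_q$. We have $(1-\frac2p)q=2$ and $\frac2pq'<2$, so Lemma~\ref{lem:mult} applies to both spaces. This proves the estimates for $\D$ and $\B$.

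For general data we apply the Fourier multipliers $\zeta(D/n)-\zeta(nD)$ to $\D_0$, $\B_0$ and $\J$. They preserve the divergence conditions and converge strongly to the identity in the spaces on the right-hand sides. We apply the estimates just proved to differences. The case $p=\infty$ shows that the approximate solutions converge in the energy norm to the solution for the given data, and the estimates pass to the limit for every $(p,q)$.
\end{proof}

\appendix
\section{On the non-trapping condition}\label{sec:app}

This appendix justifies the remarks after \eqref{eq:printed} and is not needed for Theorem~\ref{the:main}. Let $k_\delta=\frac14(1-2^{-\delta})^{-1}$. The function $k_\delta\, r\bra{r}^{-1-\delta}$ attains its maximum at $r=\delta^{-1/2}$. This maximum is continuous and strictly decreasing in $\delta$. It tends to $\infty$ as $\delta\to0$ and is less than $1$ for $\delta=\frac12$. Let $\delta_*\approx0.15$ be the value at which it equals $2$. For $\delta>\delta_*$, condition \eqref{eq:printed} gives $ra'_-<2a$, which is the Herglotz condition.

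For $\delta\le\delta_*$ we construct a counterexample by means of a wave packet at an inflection point of $r^2a$. Quasimodes at this kind of trapping were used in \cite{ChM}.

\begin{proposition}
Let $\mu=1$. There is a smooth radial $\epsilon\ge1$, equal to $1$ outside a compact set, which satisfies \eqref{eq:printed} for all $\delta\le\delta_*$ and for which \eqref{eq:mainE} is false.
\end{proposition}

\begin{proof}
1) Let $r_0=\delta_*^{-1/2}$. Take $\phi\in C_c^\infty(0,\infty)$ with $0\le\phi\le1$ and $\phi=1$ near $r_0$, and put
\[
  \epsilon(r)=a(r)=\exp\int_r^\infty\phi(s)\,k_{\delta_*}\bra{s}^{-1-\delta_*}ds .
\]
Then \eqref{eq:printed} holds for $\delta\le\delta_*$. The function $r(\log r^2a)'$ has a double zero at $r_0$, so that $\gamma^2r^2a=1+O(|r-r_0|^3)$ for some $\gamma>0$.

Let $z=(x_1+ix_2)/r$ and $X_\ell=\ell^{-1}x\times\nabla z^\ell$. This field is tangential and divergence free. Its components are spherical harmonics of degree $\ell$, the third one is $iz^\ell$, and $\|X_\ell\|^2_{L^2(\mathbb S^2)}\eqsim\ell^{-1/2}$. Take $\psi\in C_c^\infty(\R)$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,1]$. For large integers $N$ we set
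\[
  \E=\psi\bigl(N^{2/5}(r-r_0)\bigr)\sum_{\ell=N}^{2N-1}e^{i\gamma(\ell+1/2)t}X_\ell,\qquad
  G=a\E_{tt}-\Delta\E,\qquad T=N^{1/5}.
\]
The fields $\E$, $\epsilon\E$ and $G$ are divergence free. On the support of $\E$ we have $\gamma^2r^2a(\ell+\frac12)^2-\ell(\ell+1)=O(N^{4/5})$. Orthogonality therefore gives
\[
  \|\E(t)\|\lesssim N^{1/20},\qquad\|D_{t,x}\E(t)\|\lesssim N^{21/20},\qquad\|G(t)\|\lesssim N^{17/20}.
\]
On $[0,T]$, the field $\E$ solves \eqref{eq:waveE} with $\J(0)=0$ and $\J_t=-\mathbf 1_{[0,T]}G$. Here $\H_0$ is the divergence free field with curl $\epsilon\E_t(0)$. Estimate \eqref{eq:mainE} for the couples $(4,4)$ and $(\infty,2)$, applied to real and imaginary parts, would imply
\begin{equation}\label{eq:false}
  \||D|^{1/2}\E\|_{L^4([0,T];L^4)}\lesssim N^{42/40}.
\end{equation}

2) Let $e$ be the third component of $\E(0)$. Up to a phase, the third component of $\E(t)$ is a rotation of $e$ about the $x_3$-axis. The set
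\[
  \Omega=\{|r-r_0|\le N^{-2/5},\ |z-1|\le1/(4N)\}
\]
has measure $\eqsim N^{-19/10}$. On $\Omega$ we have $|z^\ell-1|\le\frac12$ for $\ell\le2N$, and so $|e|\ge N/2$. Let $y=(0,L/N,0)$ for a large constant $L$. On $\Omega+y$ we have $\Im z\gtrsim L/N$, and summing the geometric series gives $|e|\le2/|1-z|\le N/4$. Hence
\[
  N|\Omega|^{1/4}\lesssim\|e(\cdot+y)-e\|_{L^4}\lesssim N^{-1/2}\||D|^{1/2}e\|_{L^4}.
\]
The left-hand side of \eqref{eq:false} is thus at least a constant times $T^{1/4}N^{3/2}|\Omega|^{1/4}\eqsim N^{43/40}$. This contradicts \eqref{eq:false} as $N\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Burq} N.~Burq, \emph{Global Strichartz estimates for nontrapping geometries: about an article by H.~Smith and C.~Sogge}, Comm. Partial Differential Equations 28 (2003), 1675--1683.

\bibitem{CV} F.~Cardoso and G.~Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e 3 (2002), 673--691.

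\bibitem{CMS} T.~Chaumont-Frelet, A.~Moiola and E.~A.~Spence, \emph{Explicit bounds for the high-frequency time-harmonic Maxwell equations in heterogeneous media}, arXiv:2301.07092.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. 179 (2001), 409--425.

\bibitem{ChM} H.~Christianson and J.~Metcalfe, \emph{Sharp local smoothing for manifolds with smooth inflection transmission}, arXiv:1303.3309.

\bibitem{CoM} L.~Cossetti and R.~Mandel, \emph{A limiting absorption principle for Helmholtz systems and time-harmonic isotropic Maxwell's equations}, arXiv:2009.05087.

\bibitem{DS} P.~D'Ancona and R.~Schnaubelt, \emph{Global Strichartz estimates for an inhomogeneous Maxwell system}, Comm. Partial Differential Equations 47 (2022), 630--675. Statements and numbering are quoted from arXiv:2106.16164.

\bibitem{Dat} K.~Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. 24 (2014), 740--747.

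\bibitem{DuS} E.~Dumas and F.~Sueur, \emph{Cauchy problem and quasi-stationary limit for the Maxwell--Landau--Lifschitz and Maxwell--Bloch equations}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 11 (2012), 503--543.

\bibitem{GV} J.~Ginibre and G.~Velo, \emph{Generalized Strichartz inequalities for the wave equation}, J. Funct. Anal. 133 (1995), 50--68.

\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998), 955--980.

\bibitem{KoT} H.~Koch and D.~Tataru, \emph{Carleman estimates and absence of embedded eigenvalues}, Comm. Math. Phys. 267 (2006), 419--449.

\bibitem{MST} J.~Metcalfe, J.~Sterbenz and D.~Tataru, \emph{Local energy decay for scalar fields on time dependent non-trapping backgrounds}, Amer. J. Math. 142 (2020), 821--883.

\bibitem{MT} J.~Metcalfe and D.~Tataru, \emph{Global parametrices and dispersive estimates for variable coefficient wave equations}, Math. Ann. 353 (2012), 1183--1237; arXiv:0707.1191.

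\bibitem{Mor} C.~S.~Morawetz, \emph{Time decay for the nonlinear Klein--Gordon equation}, Proc. Roy. Soc. London Ser. A 306 (1968), 291--296.

\bibitem{OSWZ} I.~Oltman, E.~A.~Spence, J.~Wunsch and Y.~J.~Zou, \emph{Maxwell's equations in exterior domains: nontrapping resolvent estimates and analysis of PML truncation}, arXiv:2612.07811.

\bibitem{RT} I.~Rodnianski and T.~Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. 333 (2015), 1--95.

\bibitem{Sch} R.~Schippa, \emph{Strichartz estimates for Maxwell equations in media: the partially anisotropic case}, arXiv:2108.07691.

\bibitem{SS} R.~Schippa and R.~Schnaubelt, \emph{Strichartz estimates for Maxwell equations in media: the fully anisotropic case}, arXiv:2211.16130.

\bibitem{SmS} H.~F.~Smith and C.~D.~Sogge, \emph{Global Strichartz estimates for nontrapping perturbations of the Laplacian}, Comm. Partial Differential Equations 25 (2000), 2171--2183.

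\bibitem{VW} A.~Vasy and J.~Wunsch, \emph{Morawetz estimates for the wave equation at low frequency}, arXiv:1011.0906.

\end{thebibliography}

\end{document}
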